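# A short proof of the sphere and flat torus theorems for simple handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Wu showed that a simple handlebody is orbifold-aspherical if and only if it is flag, and that its orbifold fundamental group contains $\mathbb Z^2$ if and only if it has a square belt. We give short elementary proofs, with no curvature, no homology computation and no analysis of normal forms. An appendix, which the proofs do not use, shows that in dimension four the square belt must be allowed double points.

## 1. Introduction

### Definitions

We follow [LW] and work in the PL category. Let $Q$ be a compact $n$-manifold with corners, $n\ge3$, viewed as an orbifold locally modelled on $\mathbb R^n/(\mathbb Z/2)^n$. Its underlying space is $|Q|$. It is *simple* if its facets are simple polytopes and their nerve triangulates $\partial|Q|$, each face of codimension $k$ being the intersection of exactly $k$ facets. Thus every nonempty intersection of facets is a single face, and is contractible.

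Let $B$ be a simple polytope embedded in $Q$ *preserving codimension*. This means that each facet $f$ of $B$ lies in a facet $F_f$ of $Q$, and that for every $x\in B$ the map $f\mapsto F_f$ is a bijection from the facets of $B$ through $x$ to those of $Q$ through $x$. We call $B$ a *belt* if a nonempty set $J$ of its facets has a common point exactly when

$$\bigcap_{f\in J}F_f\ne\emptyset\quad\text{and}\quad\bigcup_{f\in J}F_f\ \text{ can be deformed into }B\text{ within }|Q|.\tag{1}$$

The deformation keeps the facets $f\in J$ fixed. In the words of [LW], the $F_f$ and $B$ surround no hole.

A simple $Q$ is a *simple handlebody* if $|Q|$ is a handlebody and some disjoint belts of codimension one cut $Q$ into a simple polytope. It is *flag* if no belt is a simplex of dimension at least $2$. It is *orbifold-aspherical* if $\pi_k^{orb}(Q)=0$ for all $k\ge2$. A *square belt* is a belt that is a quadrilateral.

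### The theorems

Let $Q$ be a simple handlebody of dimension $n\ge3$.

**Theorem A.** *$Q$ is orbifold-aspherical if and only if it is flag.*

**Theorem B.** *The group $\pi_1^{orb}(Q)$ contains $\mathbb Z^2$ if and only if $Q$ has a square belt. When $n=4$, the quadrilateral is allowed finitely many interior double points.*

Theorem B does not need $Q$ to be flag. For a quadrilateral with double points, "into $B$" in (1) means "to a map that factors through $B$".

The proviso for $n=4$ is absent from [LW]. There a square belt is presented by its four facets, and the proof ends once these are found, without showing that the quadrilateral can be embedded. We show that it can when $n\neq 4$. For $n=4$ the embedded statement is false, so Theorem B is sharp:

**Proposition C.** *Some flag simple $4$-handlebody has $\mathbb Z^2$ in its orbifold fundamental group but has no embedded square belt.*

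### Previous work

For polytopes, Theorem A goes back to Davis [D1] and Davis–Januszkiewicz–Scott [DJS], and Theorem B follows from the hyperbolicity criterion of Gromov [G] and Moussong [M]. Davis [D3] gave a related asphericity criterion in terms of the nerve of a universal cover.

For handlebodies both theorems are due to Lü and Wu [LW], whose proof is the only one I know. They develop a cell theory for orbifolds to write $\pi_1^{orb}(Q)$ as an iterated HNN extension. Theorem A then comes from Gromov's link condition, the Cartan–Hadamard theorem and a computation of the homology of the universal cover. Theorem B comes from a long case analysis of Coxeter and HNN normal forms.

### What is new

We unwrap the handles before reflecting in the facets. The group becomes $W\rtimes\Gamma$, with $W$ a right-angled Coxeter group and $\Gamma$ free. This construction and the chamber-by-chamber argument in Section 3 are Davis's reflection group trick [D1], [D2, Ch. 11]. The contributions here are the following.

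- Two short lemmas replace the whole normal form analysis. One retraction shows that every $\mathbb Z^2$ lies in $W$ (Lemma 6). Two trees then produce the square (Lemma 7), without appeal to Gromov or Moussong.
- One explicit map to $\mathbb R^{k+1}\setminus0$ replaces the homology computation. It is modelled on the standard retraction of polyhedral products [D3, §2.1].
- The belts are actually constructed (Section 2), and Proposition C settles when they can be embedded.

No result of [LW] is used. Beyond elementary topology, the proofs of Theorems A and B use two textbook facts, stated as (F1) and (F2) below.

## 2. Belts, seen in the universal cover

Let $p:X\to|Q|$ be the ordinary universal cover, with free deck group $\Gamma$. The space $X$ consists of copies of the cut-open polytope (*tiles*), glued in the pattern of a tree along lifts of the cutting belts (*doors*). It is contractible.

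Let $S$ be the set of facets of $X$. Each maps homeomorphically onto a facet of $Q$, and distinct lifts of one facet are disjoint. Let $L$ be the nerve of $S$, whose simplices are the sets of facets with a common point.

A *missing simplex* is a set of at least three facets that has no common point, although every proper subset has one. The complex $L$ is *flag* if there is no missing simplex. A *square* is a $4$-cycle with no diagonal.

**Lemma 1.** *If some facets of $X$ have a common point, their union is contractible and $p$ is injective on it. Two distinct facets that meet a common facet have distinct images.*

*Proof.* The images of the given facets have a common point, so all their intersections are contractible. By induction on their number, their union is contractible. It therefore lifts homeomorphically, and the lift through the common point is the given union.

Suppose $t$ and $t'$ meet $s$ and $p(t)=p(t')$. By the first part, $s\cap t$ and $s\cap t'$ both equal the preimage in $s$ of $p(s)\cap p(t)$. So $t$ meets $t'$, and $t=t'$. ∎

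**Lemma 2.** *Let $B\to Q$ preserve codimension. Lift $B$ to $X$, and let $s_f$ be the facet of $X$ containing $f$. Then $B$ is a belt if and only if, for every $J$,*
$$\bigcap_{f\in J}f\neq\emptyset\iff\bigcap_{f\in J}s_f\ne\emptyset.$$
*In that case the $s_f$ are distinct.*

*Proof.* We show that (1) is equivalent to $\bigcap_J s_f\neq\emptyset$. Given (1), lift the deformation, starting from its end in $B$. This gives a lift of $\bigcup_J F_f$ that sends each $F_f$ to $s_f$, so the $s_f$ have a common point.

Conversely, suppose they have one. Since $B$ is contractible, the inclusion $\bigcup_J f\subset B$ extends to a map $\bigcup_J s_f\to B$. Since $X$ is contractible, this map is homotopic in $X$ to the inclusion, relative to $\bigcup_J f$. By Lemma 1, $p$ identifies $\bigcup_J s_f$ with $\bigcup_J F_f$, so the homotopy projects to give (1).

Finally, if $B$ is a belt and $s_f=s_{f'}$, then $f$ meets $f'$. As codimension is preserved, $f=f'$. ∎

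**Lemma 3.** *$Q$ is flag if and only if $L$ is flag.*

*Proof.* By Lemma 2, a belt that is a $k$-simplex with $k\ge2$ gives a missing simplex.

Conversely, let $T$ be a missing simplex with $k+1$ elements. The tiles meeting a given facet form a subtree. Finitely many pairwise intersecting subtrees have a common vertex, so some tile $P$ meets every $s\in T$.

Apply Lemma 2 to a door $D$ of $P$. A facet of $X$ that meets $D$ does so in a single facet of $D$. Facets that meet $D$ and have a common point have one in $D$. This has two consequences.

- *For $s\in T$, the set $s\cap P$ is a single facet of $P$.* It is a union of facets of $P$, which are disjoint because $s$ does not meet itself at a corner. It is also connected: a path in $s$ that leaves $P$ through $D$ must return through $D$, and $s\cap D$ is connected.
- *Every proper subset of $T$ has a common point in $P$.* If it has a common point beyond a door $D$, then all its members meet $D$, so they have a common point in $D$.

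Identify $P$ with its polar simplicial polytope $P^*$ by the usual isomorphism of barycentric subdivisions. The facets of $P$ become the barycentric stars of the vertices of $\partial P^*$. Now $T$ is a set of vertices that lies in no proper face, while each proper subset spans a face. So its convex hull $B$ is a $k$-simplex with $B\cap\partial P^*=\partial B$.

The stars of the vertices in $T$ divide $\partial B$ into the facets of the dual $k$-simplex, and no other star meets $B$. In particular $B$ misses the doors, so $p$ embeds it in $Q$. It is a belt by Lemma 2. ∎

**Lemma 4.** *$Q$ has a square belt, in the sense of Theorem B, if and only if $L$ has a square.*

*Proof.* A square belt gives a square by Lemma 2. Conversely, let $s_1,s_2,s_3,s_4$ be a square. Choose an interior point of each face $s_i\cap s_{i+1}$, and join these points by arcs through the interiors of the $s_i$. By Lemma 1 the four facets have distinct images. So this loop projects to a simple closed curve $c\subset\partial|Q|$ that is null-homotopic in $|Q|$.

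By Lemma 2, any disc bounded by $c$ whose interior avoids $\partial|Q|$ is a square belt. General position gives an embedded disc if $n\ge5$, and a disc with finitely many interior double points if $n=4$.

For $n=3$ we need Dehn's lemma, which has a well-known easy proof for handlebodies. Choose discs that cut $|Q|$ into a ball and meet $c$ transversally in as few points as possible. If they miss $c$, we are done. Otherwise the word that $c$ spells in the free group has a cancelling pair. This is an arc $\alpha$ of $c$ on the boundary sphere of the ball, with both ends on the same copy $D^+$ of a disc $D$. One boundary circle of a thin neighbourhood of $D^+\cup\alpha$ in the sphere separates $D^+$ from the other copy $D^-$. The disc spanned by this circle can replace $D$ and meets $c$ in fewer points, a contradiction. ∎

## 3. Proof of Theorem A

Let
$$W=\langle\, S\mid s^2=1,\ \ st=ts\text{ if }s\cap t\ne\emptyset\,\rangle,$$
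with word length $\ell$. For $T\subset S$ let $W_T$ be the subgroup generated by $T$. Killing the other generators defines a retraction $\rho_T:W\to W_T$. It follows that $W_T$ has the evident presentation, and that shortest words for its elements use only letters of $T$. We use the following property of Coxeter groups [BB, §2.4].

**(F1)** *Every coset $wW_T$ contains an element $w_0$ with $\ell(w_0u)=\ell(w_0)+\ell(u)$ for all $u\in W_T$.*

Put $I(w)=\{s\in S:\ell(ws)<\ell(w)\}$. Then (F1) gives:

(a) If $T\cap I(w)=\emptyset$, then $w$ is the unique shortest element of $wW_T$.

(b) Any two facets $s,t\in I(w)$ meet. Otherwise $W_{\{s,t\}}$ is infinite dihedral, and none of its elements is shortened by both generators.

In particular $I(w)$ is finite, since a facet meets only finitely many others.

Let $S(x)$ be the set of facets containing $x\in X$. Define
$$U=(W\times X)/\sim,\qquad (w,x)\sim(wu,x)\ \text{ for }u\in W_{S(x)}.$$
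The copies $wX$ of $X$ are the *chambers*. The group $\Gamma$ permutes $S$ and so acts on $W$. The group $G=W\rtimes\Gamma$ acts on $U$ by $v\gamma\cdot[w,x]=[v\,\gamma(w),\gamma x]$.

At a point of codimension $k$, exactly $2^k$ chambers fit together like orthants. So $U$ is a manifold, and $[w,x]\mapsto p(x)$ is a regular orbifold covering $U\to Q$ with deck group $G$.

**Lemma 5.** *$U$ is simply connected. If $L$ is flag, all its homotopy groups vanish.*

*Proof.* Let $U_m$ be the union of the chambers $wX$ with $\ell(w)\le m$, so $U_0=X$. For $w\ne1$ put $Y_w=\bigcup_{s\in I(w)}s$.

If $x\in Y_w$, then $[w,x]$ also lies in a chamber of smaller length. If $x\notin Y_w$, then by (a) every other chamber containing $[w,x]$ has greater length. Hence $U_m$ is obtained from $U_{m-1}$ by attaching one copy of $X$ along $Y_w$ for each $w$ of length $m$.

By (b), $Y_w$ is connected, and it is nonempty. So each $U_m$ is simply connected by van Kampen's theorem. If $L$ is flag, the facets in $I(w)$ have a common point, so $Y_w$ is contractible by Lemma 1. Then $X$ deformation retracts to $Y_w$, and $U_m$ to $U_{m-1}$. Both claims follow because every compact subset of $U$ lies in some $U_m$. ∎

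Therefore
$$\pi_1^{orb}(Q)=W\rtimes\Gamma,\qquad \pi_k^{orb}(Q)=\pi_k(U)\quad(k\ge2).$$
If $Q$ is flag, Lemmas 3 and 5 show that it is orbifold-aspherical.

Conversely, suppose some belt $B$ is a $k$-simplex with $k\ge2$. Lift it to $X$. By Lemma 2, the $k+1$ facets that it meets form a missing simplex $T$. In particular, they commute in $W$.

Let $\Sigma\subset\mathbb R^T$ be the $k$-sphere $\sum_s|y_s|=1$. Identify $B$ with its nonnegative part so that $B\cap s=\{y_s=0\}$. Let $\varepsilon_s:W\to\{\pm1\}$ send $s$ to $-1$ and all other generators to $1$. Fix a metric on $X$ and define continuous maps
$$\Sigma\xrightarrow{\ \iota\ }U\xrightarrow{\ \Phi\ }\mathbb R^T\setminus0,$$
$$\iota(y)=\Big[\prod_{y_s<0}s,\ (|y_s|)_{s\in T}\Big],\qquad \Phi[w,x]=\big(\varepsilon_s(w)\operatorname{dist}(x,s)\big)_{s\in T}.$$
The map $\Phi$ avoids $0$ because $T$ has no common point. Each coordinate of $\Phi\iota(y)$ has the same sign as that of $y$. So $\Phi\iota$ is linearly homotopic to the inclusion $\Sigma\subset\mathbb R^T\setminus0$, which is essential. Hence $\pi_k(U)\ne0$. This proves Theorem A. ∎

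## 4. Proof of Theorem B

By Lemma 4, we must show that $G=W\rtimes\Gamma$ contains $\mathbb Z^2$ if and only if $L$ has a square. If $T$ is a square, then $W_T$ is a product of two infinite dihedral groups, so it contains $\mathbb Z^2$. The next two lemmas give the converse.

**Lemma 6.** *Every subgroup $A\cong\mathbb Z^2$ of $G$ lies in $W$.*

*Proof.* Since $\Gamma$ is free, there is an element $w\ne1$ in $A\cap W$. Choose a finite $T$ with $w\in W_T$.

Suppose some $g\in A$ has image $\gamma\ne1$ in $\Gamma$. The deck transformation $\gamma$ has infinite order and facets are compact, so $\gamma^mT\cap T=\emptyset$ for some $m$. Write $g^m=v\gamma^m$ with $v\in W$. Then
$$w=g^mwg^{-m}=v\,\gamma^m(w)\,v^{-1}.$$
The retraction $\rho_T$ fixes $w$ and kills $\gamma^m(w)\in W_{\gamma^mT}$. So $w=1$, a contradiction. ∎

Recall that an amalgam $H_1*_{H_0}H_2$ acts without inversions on a tree whose vertices are the left cosets of $H_1$ and $H_2$ and whose edges are the left cosets of $H_0$ [S, §I.4.1]. We use the following fact [S, §I.6.5].

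**(F2)** *If $\mathbb Z^2$ acts on a tree without inversions and fixes no vertex, then it preserves a line and acts on it by translations.*

**Lemma 7.** *If $W$ contains $\mathbb Z^2$, then $L$ has a square.*

*Proof.* Choose a minimal finite $T$ such that $W_T$ contains a subgroup $A\cong\mathbb Z^2$. For $s\in T$ let $N(s)$ be the set of neighbours of $s$ in $T$. The presentation shows that
$$W_T=W_{T-s}*_{W_{N(s)}}\big(W_{N(s)}\times\langle s\rangle\big).$$
Let $\mathcal T_s$ be the tree of this amalgam.

Fix $s\in T$. By minimality neither factor contains $\mathbb Z^2$, so $A$ fixes no vertex of $\mathcal T_s$. By (F2), $A$ translates a line. The resulting homomorphism $A\to\mathbb Z$ is not injective, so some $a\in A$ of infinite order fixes the line pointwise.

After conjugating $A$, we may assume that the line contains the edge $W_{N(s)}$. It continues through the vertex $W_{T-s}$ along an edge $gW_{N(s)}$, where $g\in W_{T-s}\setminus W_{N(s)}$. A shortest word for $g$ contains a letter $t\in T-s$ that is not adjacent to $s$. In particular $g\notin W_{T-t}$.

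Since $W_{N(s)}\le W_{T-t}$, the element $a$ fixes the cosets $W_{T-t}$ and $gW_{T-t}$. These are distinct vertices of $\mathcal T_t$, so $a$ fixes an edge of $\mathcal T_t$. Thus $a$ lies in $W_{N(s)}$ and is conjugate into $W_{N(t)}$. Applying $\rho_{N(s)}$ shows that $a$ is conjugate into $W_{N(s)\cap N(t)}$.

That group is therefore infinite, so $N(s)\cap N(t)$ contains two distinct non-adjacent vertices $x,y$. Then $s,x,t,y$ is a square. ∎

This proves Theorem B.

## Appendix. Double points are necessary in dimension four

To prove Proposition C, we build a polytope with exactly two squares, forming a Hopf link, and splice them together through a handle.

Davis–Januszkiewicz–Lafont [DJL] built flag $3$-spheres with prescribed links of squares, using the subdivision of Przytycki–Świątkowski [PS]. We adapt their construction so that the sphere is symmetric and polytopal.

Let $O=\Lambda_1*\Lambda_2$ be the boundary of the cross-polytope in $\mathbb R^2\times\mathbb R^2$, where $\Lambda_i$ is the square in the $i$th factor. Put $\Lambda=\Lambda_1\cup\Lambda_2$.

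**Lemma 8.** *There is a subdivision $K$ of $O$, containing $\Lambda$ as a subcomplex and invariant under the symmetries of $(O,\Lambda)$, such that:*

1. *$\Lambda_1$ and $\Lambda_2$ are at least $8$ edges apart;*
2. *$K$ is isomorphic to the boundary of a convex polytope;*
3. *$K$ is flag, and its only squares are $\Lambda_1$ and $\Lambda_2$.*

*Proof.* **First subdivision.** Stellarly subdivide all simplices not in $\Lambda$ at their barycentres, in order of decreasing dimension. Do this three times and call the result $K_0$. Each round doubles the distance from $\Lambda_1$ to $\Lambda_2$ and gives a flag complex in which $\Lambda$ is full. From the second round on, non-adjacent vertices of $\Lambda$ have no common neighbour outside $\Lambda$. Stellar subdivision preserves polytopality, so $K_0$ is polytopal.

**A subdivided tetrahedron.** Let $H$ be the regular right-angled hyperbolic $120$-cell. Its nerve $E$ is the boundary of the $600$-cell, which is flag and has no square [PS]. Place $H$ in the Klein model with a vertex at the origin:
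$$H=\{x\in\mathbb R^4: x_i\ge0\text{ for all }i,\ \ \langle x,q\rangle\le1\text{ for all }q\in V\}.$$
Here $V$ indexes the facets that miss the origin. Let $t_i$ be the facet $x_i=0$.

In a right-angled hyperbolic polytope, the outward normals of two distinct facets have Lorentz product zero if the facets meet, and negative otherwise [V]. So $q_i\ge0$, with equality exactly when $q$ is adjacent to $t_i$ in $E$.

The normal fan of $H$ realizes $E$, with rays $-e_i$ and $q\in V$. Every cone with ray $-e_i$ lies in $\{y_i\le0\}$. Hence the remaining cones subdivide the positive orthant. In this way the full subcomplex of $E$ on $V$ becomes a subdivision $\Delta'$ of the tetrahedron, invariant under permutations of the coordinates. On the orthant, the support function $h$ of $H$ is convex, and its domains of linearity are the cones of $\Delta'$.

**Second subdivision.** Let $C$ be the full subcomplex of $K_0$ on the vertices outside $\Lambda$. Subdivide each simplex of $C$ like a face of $\Delta'$, and write $R'$ for the resulting subdivision of a subcomplex $R\subset C$. Each simplex of $K_0$ is the join of a simplex of $\Lambda$ and a simplex of $C$, either possibly empty. So $C'$ extends by joins to a symmetric subdivision $K$ of $K_0$. Subdividing does not decrease distances, which gives (1).

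For (2), realize $K_0$ as the boundary of a polytope with $0$ in its interior, and let $\nu$ be its gauge function. On the cone over a simplex with vertices $v_j$, define $\psi(\sum y_jv_j)$ by applying $h$ to the coordinates $y_j$ with $v_j\in C$, padded by zeros. For small $\epsilon>0$, the function $\nu+\epsilon\psi$ is convex and its domains of linearity are the cones of $K$. So $\{\nu+\epsilon\psi\le1\}$ is the required polytope.

For (3), define the *carrier* of a vertex of $C'$ to be the smallest simplex of $C$ containing it. We need two observations.

(α) *Adjacent vertices $q,r$ of $C'$ have nested carriers.* Otherwise, viewing the edge in $\Delta'$, we have $q_i=0<r_i$ and $r_j=0<q_j$ for some $i,j$. Then $q,t_i,t_j,r$ is a square in $E$.

(β) *If $R$ is full in $C$ and $r$ is a vertex of $C'$ outside $R'$, then any two neighbours $q,\bar q\in R'$ of $r$ are adjacent.* By (α), the carrier of $r$ contains those of $q$ and $\bar q$. It has a vertex $i$ outside $R$, so $q_i=\bar q_i=0<r_i$. The $4$-cycle $t_i,q,r,\bar q$ in $E$ must then have the diagonal $q\bar q$.

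For a vertex $x\in\Lambda$, let $R_x$ be the full subcomplex of $C$ on the neighbours of $x$. As $K_0$ is flag, the neighbours of $x$ in $C'$ are the vertices of $R_x'$.

Consider a set of pairwise adjacent vertices of $K$. By (α), those in $C'$ lie in $\sigma'$, where $\sigma$ is their largest carrier. They span a simplex because $\sigma'$ is a full subcomplex of $E$. Each remaining vertex $x$ has $\sigma\subset R_x$, so these vertices and $\sigma$ span a simplex of $K_0$. Hence $K$ is flag.

Now suppose $x,y,z,w$ is a square not contained in $\Lambda$. Two opposite vertices cannot both lie in $\Lambda$, since they would have no common neighbour outside $\Lambda$. Up to relabelling there are three cases.

- Exactly $x,y$ lie in $\Lambda$. By (α) and symmetry, assume the carrier of $w$ lies in that of $z$. Then $w\in R'_y$, so $wy$ is a diagonal.
- Only $x$ lies in $\Lambda$. Then $yw$ is a diagonal, by (β) with $R=R_x$.
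- No vertex lies in $\Lambda$. Let $x$ have a maximal carrier $\sigma$. Then $y,w\in\sigma'$ by (α), and $z\in\sigma'$ by (β). This gives a square in $E$.

Each case is a contradiction. ∎

*Proof of Proposition C.* Let $P$ be the simple polytope with nerve $K$. Identify it with the cross-polytope so that its facets are the barycentric stars of the vertices of $K$. The symmetry
$$\phi(x_1,x_2,x_3,x_4)=(x_3,-x_4,x_1,x_2)$$
reverses orientation, exchanges $\Lambda_1$ and $\Lambda_2$, and sends $u=e_1$ to $v=e_3$. Glue the facet $u$ to the facet $v$ by $\phi$. The result $Q$ has $|Q|=S^1\times D^3$.

The nerve of $Q$ is obtained from $K$ by deleting the open stars of $u,v$ and identifying their links. By Lemma 8(1), it is a simplicial triangulation of $\partial|Q|$. Its vertex links are $2$-spheres, so the facets of $Q$ are simple polytopes by Steinitz's theorem.

The complex $L$ is a bi-infinite chain of copies of $K-\{u,v\}$, glued along copies of the link of $u$. These links are full subcomplexes. So $L$ is flag, and the glued facet is a belt by Lemma 2, whose proof does not assume that the cuts are belts. Thus $Q$ is a flag simple handlebody.

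No copy of $K-\{u,v\}$ contains a square. So any square of $L$ has two opposite vertices in a gluing link and one vertex on each side. Adding $u$ and $v$ to its two halves gives squares of $K$, which must be $\Lambda_1$ and $\Lambda_2$. Conversely, the paths $\Lambda_1-u$ and $\Lambda_2-v$ do join to form a square. Hence $L$ has exactly one $\Gamma$-orbit of squares, and $\pi_1^{orb}(Q)$ contains $\mathbb Z^2$.

Regard $P$ as a tile. Let $\tau$ be the generator of $\Gamma$ for which the facet $u$ of $P$ is the facet $v$ of $\tau P$. Let $D_i\subset P$ be the planar disc bounded by $\Lambda_i$. Then $D=D_1\cup\tau D_2$ is a disc whose boundary runs once through the four facets of a square. Let $Y$ be the union of these facets. By Lemma 8(1), $Y\cap\tau Y=\emptyset$. The discs $D$ and $\tau D$ meet only at the centre of $\tau P$, where they are transverse.

Suppose $Q$ has an embedded square belt. Some lift $B$ has boundary running through the same four facets. These facets are contractible and consecutive ones have connected intersections, so $\partial B$ is homotopic to $\partial D$ in $Y$. Since $X$ is contractible, $[B]=[D]$ in $H_2(X,Y;\mathbb Z/2)$. Thus $B$ and $\tau B$ have intersection number $1$ modulo $2$. But distinct lifts of an embedded disc are disjoint, a contradiction. ∎
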